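\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}

\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Color symmetries and graphical complexity]{Color symmetries and the graphical complexity of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the colors of any edge-transitive colored graph can be merged into six classes so that no nontrivial symmetry of colors survives, and that six is best possible. This extends the bound on the number of colors of totally symmetric graphs to a theorem on all finite permutation groups. It also shows that symmetries of colors alone never force graphical complexity greater than six. We prove further that the automorphism group of any colored graph on $n$ vertices can be realized on the same vertices with $(\log n)^{1+o(1)}$ colors. A constant number of colors suffices for nilpotent groups and, in digraphs, for groups of odd order. Whether a constant suffices for all groups remains open.
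\end{abstract}

\maketitle

A \emph{colored graph} $\G$ on a finite set $V$ is an assignment of colors to the set $P_2(V)$ of all edges of the complete graph. The permutations of $V$ that preserve every color form the group $Aut(\G)$, and those that permute the color classes form the group $Ext(\G)$. The quotient $Ext(\G)/Aut(\G)$ is the \emph{symmetry group of colors}. We call $\G$ \emph{edge-transitive} if each color class is an orbit of $Aut(\G)$. If, in addition, every permutation of colors is a symmetry, then $\G$ is \emph{totally symmetric}. Grech and Kisielewicz \cite{tsc1,tsc2} proved that totally symmetric graphs have at most five colors, and described them all. Other classifications of this kind are due to Peisert \cite{Pei}, Sibley \cite{Sib}, and Li, Lim and Praeger \cite{LLP}. In all of them $Ext(\G)$ is transitive on edges.

Behind totally symmetric graphs lies a question about arbitrary permutation groups. Let $GR(k)$ be the class of automorphism groups of graphs with at most $k$ colors, considered as permutation groups, and let $GR$ be the union of these classes. The classes $DGR(k)$ and $DGR$ are defined in the same way from colorings of ordered pairs; $DGR$ is the class of $2$-closed groups. The least $k$ with $G\in GR(k)$ is the \emph{graphical complexity} of $G$. Kisielewicz \cite{Kis} asked whether it takes arbitrarily large values. The largest value known is $6$ (see \cite{tsc1,Gre}). It is forced by the color symmetries of two copies of a totally symmetric graph. Abelian groups in $GR$ or $DGR$ need at most four colors \cite{ab}, and some primitive $2$-closed groups need more than two \cite{GMZ}. For general groups we know of no earlier bound beyond the number of orbits on edges.

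Every $G\in GR$ is the automorphism group of an edge-transitive graph $\G$, whose colors are the orbits of $G$ on edges, and then $Ext(\G)$ is the normalizer of $G$ in $Sym(V)$. Every other graph admitting $G$ is obtained from $\G$ by merging colors. We determine exactly how many colors are needed, in the worst case, to destroy the normalizer. We also bound the number needed to destroy all other permutations.

\begin{Main}\mbox{}
\begin{enumerate}
\item[\rm (i)] The colors of any edge-transitive colored graph can be partitioned into at most six classes so that only the trivial symmetry of colors preserves every class. Equivalently, every $G\in GR$ is a self-normalizing subgroup of a group in $GR(6)$. The number six cannot be lowered.
\item[\rm (ii)] There is a function $k(n)=(\log n)^{1+o(1)}$ such that every group of degree $n$ in $GR$ belongs to $GR(k(n))$, and every group of degree $n$ in $DGR$ belongs to $DGR(k(n))$.
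\item[\rm (iii)] Every nilpotent group in $GR$ belongs to $GR(84)$. Every group of odd order in $DGR$ belongs to $DGR(4)$.
\end{enumerate}
\end{Main}

No transitivity on vertices or on colors is assumed. We note that the theorem falls short of deciding whether the hierarchy $GR(k)$ is finite. It shows that a group of complexity greater than six would have to owe this to overgroups in which it is self-normalizing, and that a group of complexity $k$ has degree at least $\exp(k^{1-o(1)})$. The proofs of (i) and (ii) depend on the classification of finite simple groups. No computer calculations are used.

In Section~\ref{sdef} we fix terminology and give the extremal example. In Section~\ref{sproof} we prove the general lemmas and set up an induction for part (i), which is carried out in Sections~\ref{sperm} and~\ref{slin}. Section~\ref{slog} proves part (ii) and the statement on nilpotent groups. Groups of odd order are treated in Section~\ref{sodd}.

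\section{Definitions and the extremal example}\label{sdef}

All groups and sets are finite, and logarithms are to base $2$. For general terminology see \cite{DM}. By $H^X$ we denote the group induced by $H$ on $X$, and by $PG(W)$ the set of one-dimensional subspaces (\emph{points}) of a vector space $W$.

\subsection{Separating colorings.}
Let $H$ act on a set $X$, and let $G\leq H$. All colorings of $X$ are assumed to be constant on $G$-orbits. By $H[X]$ we denote the subgroup of those elements of $H$ that fix every $G$-orbit on $X$ setwise. A coloring is \emph{separating} for $(G,H)$ if its stabilizer in $H$ is $H[X]$. Two colorings are \emph{equivalent} if an element of $H$ carries one to the other. We say that $X$ \emph{covers} an $H$-set $Y$ if there is an $H$-equivariant map from an $H$-invariant subset of $X$ onto $Y$.

If $G\in GR$ and $X=P_2(V)$, then $H[X]=G$ whenever $G\leq H\leq Sym(V)$. So part (i) of the theorem concerns separating colorings for the normalizer of $G$, and parts (ii) and (iii) concern separating colorings for $Sym(V)$.

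\subsection{Six colors are necessary.}
The graph ${\mathcal F}_5(4^2)$ has the vertex set $F_4^2$, and the color of an edge is its direction. It is totally symmetric, since $\Gamma L_2(4)$ induces $S_5$ on the five directions. Take two disjoint copies with disjoint sets of colors, and join them by edges of an eleventh color. The resulting graph on $32$ vertices is edge-transitive, and its symmetry group of colors contains $S_5\wr S_2$ (cf. \cite{tsc1}).

Suppose that its colors are merged into five classes. If two colors of one copy are merged, then their transposition survives. Otherwise, a symmetry exchanging the copies survives. Hence six classes are needed.

\section{Proof}\label{sproof}

Let $\C$ be the class of groups with no section isomorphic to $A_5$. It contains all solvable groups and all groups of order prime to $5$, and it is closed under subgroups, quotients and extensions. We use the following results of Dolfi \cite{Dol}, the second of which builds on Seress \cite{Ser2}.

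\begin{Theorem}\label{dolfi}
A permutation group in $\C$ admits a coloring of points with five colors that is preserved only by the identity. A primitive group not containing the alternating group admits such a coloring with four colors.
\end{Theorem}

We also use the facts that every nonabelian simple group is generated by two elements and has a solvable outer automorphism group.

The first lemma serves both (i) and (ii). It can be applied repeatedly without increasing the number of colors, and it does not require $G$ to be normal.

\begin{Lemma}\label{lift}
Let $G\leq H$, and let $X$ cover $Y$. Suppose that $X$ has a separating coloring $d$ for $(G,H[Y])$ with at most $k$ colors. Then every separating coloring $c:Y\to Z_{k+1}$ for $(G,H)$ yields a separating coloring $c^*:X\to Z_{k+1}$ for $(G,H)$, and inequivalent colorings $c$ yield inequivalent colorings $c^*$.
\end{Lemma}

\begin{proof}
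Let $\pi:X'\to Y$ be the covering map. Let $O$ be a $G$-orbit on $Y$, of color $a$. On $\pi^{-1}(O)$ the coloring $d$ takes $t\leq k$ values, and we rename them $a,a+1,\ldots,a+t-1$. Outside $X'$ we keep $d$. This defines $c^*$.

For $y\in O$, the fiber $\pi^{-1}(y)$ meets every $G$-orbit in $\pi^{-1}(O)$. So the colors on this fiber form a proper cyclic interval of $Z_{k+1}$ beginning at $c(y)$. Consequently, an element carrying $c_1^*$ to $c_2^*$ carries $c_1$ to $c_2$. In particular, if $h$ preserves $c^*$, then $h\in H[Y]$. Then $h$ fixes each set $\pi^{-1}(O)$, so it preserves $d$ and belongs to $H[X]$.
\end{proof}

From now until the end of Section~\ref{slin}, $G$ is normal in $H$. A nonempty $H$-set $X$ is called \emph{good} if
\begin{enumerate}
\item[(a)] it has six pairwise inequivalent separating colorings $X\to Z_6$, and
\item[(b)] $H[X]^X/G^X\in\C$.
\end{enumerate}
This depends only on the groups induced on $X$. The idea of carrying several inequivalent colorings through an induction comes from the case $G=1$; see \cite{Ser1,Dol}.

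\begin{Lemma}\label{red}
Suppose that $X$ covers a good set $Y$, and that the kernel $D$ of $H$ on $Y$ satisfies $DG/G\in\C$. Then $X$ is good.
\end{Lemma}

\begin{proof}
By (b) for $Y$ and the assumption on $D$, we have $H[Y]/G\in\C$. Since $H[X]\leq H[Y]$, this gives (b) for $X$. Theorem~\ref{dolfi}, applied to the action of $H[Y]$ on the $G$-orbits in $X$, gives a separating coloring for $(G,H[Y])$ with five colors. Now (a) follows from Lemma~\ref{lift}.
\end{proof}

\begin{Lemma}\label{small}
A nonempty set $X$ is good in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $G$ acts trivially on $X$, and there is a separating coloring with at most five colors;
\item[\rm (ii)] $H_xG/G\in\C$ for some $x\in X$; in particular, if $H/G$ is solvable.
\end{enumerate}
\end{Lemma}

\begin{proof}
A separating coloring with $t\leq5$ colors gives six inequivalent ones, by renaming its colors $a,\ldots,a+t-1$ for $a\in Z_6$. This proves (i).

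In case (ii), the stabilizer of the orbit $x^G$ is $H_xG$, whence (b). Take a separating coloring for $(G,H_xG)$ with colors $0,\ldots,4$, and recolor $x^G$ with color $5$. The resulting coloring $c$ is separating for $(G,H)$. We may assume that it uses all six colors. The permutations $\sigma$ of $Z_6$ for which $\sigma\circ c$ is equivalent to $c$ form a group $S$. The stabilizer of color $5$ in $S$ is a section of $H_xG/G$, so $S$ does not contain $A_6$. Hence $S$ has index at least $6$ in $S_6$, which gives (a).
\end{proof}

\begin{Lemma}\label{union}
Let $H$ act on a set $I$, $|I|\geq2$, and on a disjoint union $X=\bigsqcup_{i\in I}X_i$, permuting the summands as it permutes the indices. Suppose that $P_2(I)$ is good, and that each $X_i$ is either empty or good for the stabilizers $(G_i,H_i)$. Then $Y=P_2(I)\sqcup X$ is good.
\end{Lemma}

\begin{proof}
We may assume that $X$ is nonempty. Color $P_2(I)$ with any of its six separating colorings. For one index $i$ in each $G$-orbit on $I$, choose a separating coloring of $X_i$, and extend it by $G$. Suppose that $G$ has exactly two orbits on $I$, with representatives $i$ and $j$, and that $H$ exchanges them. The colorings of $X_j$ that are images of the chosen coloring of $X_i$ form a single equivalence class, and in this case we choose the coloring of $X_j$ outside this class.

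Let $h$ preserve the coloring of $Y$. It permutes the $G$-orbits on $I$ and fixes every unordered pair of them. Hence it fixes each of them; in the case of two orbits this follows from our choice. Thus $h\in H_iG$ for each $i$, and so $h$ fixes every $G$-orbit on $X$. This proves (a).

For (b) we may assume that $H=H[Y]$. Let $D$ be the kernel of $H$ on $I$. Then $H/DG\in\C$, because $P_2(I)$ is good. Let $E$ be the least normal subgroup of $D$ with $D/E\in\C$. It is perfect and normal in $H$, and it suffices to show that $E^Y\leq G^Y$.

Let $\rho_i$ denote the action of $H_i$ on $X_i$. By (b) for $X_i$ we have $\rho_i(H_i)/\rho_i(G_i)\in\C$, and therefore $\rho_i(E)\leq\rho_i(G_i)$. The group $N=E\cap G$ contains $[E,G_i]$, so
$$\rho_i(N)\geq[\rho_i(E),\rho_i(E)]=\rho_i(E).$$
Thus $E=NK_i$, where $K_i=E\cap\ker\rho_i$. Now, if $E=NK=NK'$ for normal subgroups $K,K'$ of $E$, then $E=[E,E]\leq N[K,K']\leq N(K\cap K')$. Hence $E=N\bigcap_iK_i$. The last intersection acts trivially on $Y$, as required.
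\end{proof}

\begin{Lemma}\label{prod}
If $X_1$ and $X_2$ are good, then so are $X_1\sqcup X_2$ and $X_1\times X_2$.
\end{Lemma}

\begin{proof}
For the union, (a) is clear. Condition (b) follows from the preceding argument, with $H$ acting trivially on $I=\{1,2\}$.

For the product, assume that $H$ acts faithfully on it. Let $R_i$ be the set of $G$-orbits on $X_i$. The kernel of $H$ on $R_1\times R_2$ is $H[X_1\sqcup X_2]$, whose quotient by $G$ is in $\C$. By Lemma~\ref{red}, it suffices to show that $R_1\times R_2$ is good.

Take separating colorings $c_1,c_2$ of $R_1,R_2$ using exactly $s$ and $t$ colors, say $s\leq t\leq6$. If $s=1$, then $H$ acts trivially on $R_1$, and we use the six colorings of $R_2$. Otherwise, consider the $6\times6$ matrix whose first two rows are $(1,1,2,2,3,3)$ and $(4,5,4,5,4,5)$, and whose other rows are constant, with entries $1,2,3,4$, respectively. Let $M$ be its upper left $s\times t$ corner. The rows of $M$ have different sets of entries, and its columns are different. So an element preserving the coloring $(x,y)\mapsto M(c_1(x),c_2(y))$ preserves $c_1$, and then also $c_2$. Lemma~\ref{small}(i) completes the proof.
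\end{proof}

We can now state the form of part (i) that is suitable for induction.

\begin{Theorem}\label{good}
Let $G$ be a normal subgroup of $H$.
\begin{enumerate}
\item[\rm (i)] If $H\leq Sym(V)$ and $|V|\geq2$, then $P_2(V)$ is good.
\item[\rm (ii)] If $H\leq\Gamma L(W)$ and $W\neq0$, then $PG(W)$ is good.
\end{enumerate}
\end{Theorem}

Taking $G=Aut(\G)$ and $H=Ext(\G)$ we obtain part (i) of the main theorem. We also get a bound on the order of the symmetry group of colors, and recover the bound of \cite{tsc1}.

\begin{Corollary}
If $\G$ is an edge-transitive graph with $k\geq1$ colors, then its symmetry group of colors has order at most $6^{k-1}$. If this group is $S_k$, then $k\leq5$.
\end{Corollary}

\begin{proof}
The group has at least six regular orbits on the $6^k$ maps from the set of colors to $Z_6$. The group $S_k$ has exactly $\binom6k$ such orbits.
\end{proof}

We prove both parts of Theorem~\ref{good} together, by induction on the \emph{size}, which is $|V|$ in part (i) and $|PG(W)|$ in part (ii). In the next two sections the theorem is assumed for all smaller sizes.

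\section{Permutation groups}\label{sperm}

Here we prove Theorem~\ref{good}(i). Let $n=|V|$ and $X=P_2(V)$. The case $n=2$ is trivial, so let $n\geq3$.

\emph{Case} 1: $G=1$. Take a Hamiltonian path. Give one color to its first edge, another to its remaining edges, and a third to all other edges. Only the identity preserves this coloring, and Lemma~\ref{small}(i) applies.

\emph{Case} 2: $G\neq1$ and $H$ is not primitive. There is an $H$-invariant partition $I$ of $V$, into orbits or into blocks, with $1<|I|<n$. Then $X$ covers $P_2(I)\sqcup\bigsqcup_{B\in I}P_2(B)$. This set is good by induction and Lemma~\ref{union}, and the kernel of $H$ on it is a $2$-group. So Lemma~\ref{red} applies.

In the remaining cases $H$ is primitive, and $N\leq G$ is a minimal normal subgroup of $H$.

\emph{Case} 3: $N$ is abelian. We identify $V$ with the vector space $N$ over a prime field. The map $\{u,v\}\mapsto\langle u-v\rangle$ shows that $X$ covers $PG(N)$, which has fewer than $n$ points. The kernel of $H$ on $PG(N)$ is solvable, and Lemma~\ref{red} applies.

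Now let $N=T_1\times\cdots\times T_t$, where the $T_i$ are nonabelian simple, and let $C=C_H(N)$. We need two facts from the O'Nan--Scott theorem \cite{LPS}. First, either $C=1$, or $N$ and $C$ are both regular minimal normal subgroups. Second, a vertex stabilizer $N_v$ is either the product of the groups $N_v\cap T_i$, or the product of full diagonal subgroups over the classes of an $H$-invariant partition of the factors.

\emph{Case} 4: $C\leq G$. Write $N=\prod_{i\in I}N_i$ as follows. If $N_v$ is a product of diagonals over classes of size at most $4$, let the $N_i$ be the products over these classes. Otherwise, let them be the simple factors. Thus either $N_v=\prod_i(N_v\cap N_i)$, or every nontrivial element of $N_v$ has at least five nontrivial coordinates. In both cases $|I|<n$. The kernel of $H$ on $I$ is solvable modulo $NC$, and hence modulo $G$. If $|I|\leq4$, then $H/G$ is solvable, and we are done. So let $|I|\geq5$.

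Say that an edge $\{v,v'\}$ has \emph{type} $\{i,j\}\in P_2(I)$ if $v$ and $v'$ lie in one orbit of $N_iN_j$. We show that for each $\{i,j\}$ some edge has this type and no other. Choose $x_i\in N_i\setminus N_v$ and $x_j\in N_j\setminus N_v$, and put $x=x_ix_j$. If $v^x=v^y$ with $y\in N_kN_l$, then $xy^{-1}$ is an element of $N_v$ with at most four nontrivial coordinates. By the description of $N_v$, the coordinates $y_i$ and $y_j$ are nontrivial, and so $\{k,l\}=\{i,j\}$. Therefore $X$ covers $P_2(I)$, and Lemma~\ref{red} applies.

\emph{Case} 5: $C\not\leq G$. Then $G\cap C=1$, so $G$ centralizes the regular group $C$, and $G=N$. Identify $V$ with $N$, so that $H=N\rtimes A$, where $N$ acts by right multiplication and $A\leq Aut(N)$. The $G$-orbits on $X$ correspond to the sets $\{x,x^{-1}\}$ with $1\neq x\in N$, and $H$ permutes them through $A$. Let $Y_i$ consist of those with $x\in T_i$.

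Let $T_i=\langle a,b\rangle$, and give individual colors to $\{a,a^{-1}\}$ and $\{b,b^{-1}\}$. At most four automorphisms of $T_i$ fix both sets. After at most two further members of $Y_i$ receive individual colors, the stabilizer acts trivially on $Y_i$. One more color serves for the rest, so $Y_i$ is good by Lemma~\ref{small}(i).

Put $I=\{1,\ldots,t\}$. Considering elements $x$ with one or two nontrivial coordinates, we see that $X$ covers $P_2(I)\sqcup\bigsqcup_iY_i$. This set is good, by Lemma~\ref{union} if $t\geq2$. The kernel of $A$ on it embeds in a direct product of groups of order at most $4$. So Lemma~\ref{red} applies again. \qed

\section{Semilinear groups}\label{slin}

Here we prove Theorem~\ref{good}(ii). Let $W$ have dimension $d$ over $F=F_q$, and let $Z$ be the group of scalars. We may assume that $d\geq2$ and $Z\leq G$.

\emph{Case} 1: $H$ preserves one of the following structures, so that $PG(W)$ covers the indicated set $Y$.
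\begin{enumerate}
\item[(1)] A subspace $0<U<W$. Here $Y=PG(U)\sqcup PG(W/U)$.
\item[(2)] A decomposition $W=\bigoplus_{i\in I}W_i$ into at least two nonzero summands. Here $Y=P_2(I)\sqcup\bigsqcup_iPG(W_i)$, and we use the vectors with one or two nonzero components.
\item[(3)] The structure of a vector space over a proper extension of $F$, on which $H$ acts semilinearly. Here $Y$ is the set of points over the larger field.
\item[(4)] A decomposition $W=U\otimes U'$ with both dimensions at least $2$, each factor being preserved. Here $Y=PG(U)\times PG(U')$, and we use the pure tensors.
\end{enumerate}
In each case $Y$ is good, by induction and Lemmas~\ref{union} and~\ref{prod}, and the kernel of $H$ on $Y$ is solvable. So Lemma~\ref{red} applies.

From now on we exclude these structures. Then every nonscalar normal subgroup $N$ of $H$ contained in $GL(W)$ is absolutely irreducible. This is the usual Clifford argument. By (1), $W$ is a semisimple $N$-module, and by (2) it is homogeneous. By (3), the center of $End_N(W)$ is $F$. Hence $W=U\otimes U'$ with $N$ absolutely irreducible on $U$ and trivial on $U'$, and by (4), $\dim U'=1$.

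\emph{Case} 2: $G=Z$. The group $P\Gamma L_d(q)$ is primitive on points, and contains the alternating group only if there are at most five points. We conclude by Theorem~\ref{dolfi} and Lemma~\ref{small}(i).

\emph{Case} 3: $G\neq Z$ and $G\cap GL(W)=Z$. Then $G=\langle g\rangle Z$, where $g$ induces a field automorphism of order $f>1$, with fixed field $F_0$. The scalar $g^f$ lies in $F_0$, and since the norm is surjective, we may assume that $g^f=1$. The vectors fixed by $g$ form a $d$-dimensional space $W_0$ over $F_0$ that spans $W$. Each $H$-conjugate of $g$ has the form $\mu g$ with $\mu$ of norm $1$. By Hilbert's Theorem 90, each element of $H$ has a scalar multiple commuting with $g$. So $H$ acts semilinearly on the proper subset $PG(W_0)$ of $PG(W)$, with solvable kernel, and Lemma~\ref{red} applies.

In the remaining cases we choose $N\leq G\cap GL(W)$ such that $M=N/Z$ is a minimal normal subgroup of $H/Z$. The group $N$ is absolutely irreducible.

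\emph{Case} 4: $M$ is nonabelian. Then $N$ is a central product of $Z$ and quasisimple groups $N_i$, $i\in I$, and $W=\bigotimes_{i\in I}W_i$, where $W_i$ is an absolutely irreducible $N_i$-module. A linear map centralizing $M$ centralizes each perfect group $N_i$, and so is scalar. It follows that the kernel of $H$ on $I$ is solvable modulo $N$. If $|I|\leq4$, then $H/G$ is solvable.

Otherwise, assign to a point $w$ the set of those $i$ for which the $N_i$-module generated by $w$ is reducible. This assignment is $H$-equivariant. It takes the value $\{i,j\}$ on the product of a tensor of rank $2$ in $W_i\otimes W_j$ and nonzero vectors in the other factors. So $PG(W)$ covers $P_2(I)$. Since $|I|\leq\log d$, we may apply induction and Lemma~\ref{red}.

\emph{Case} 5: $M$ is an elementary abelian $r$-group. We recall the standard description of this situation. The commutator defines a nondegenerate alternating form on $M$. We have $r\mid q-1$, $|M|=r^{2a}$ and $d=r^a$, and representatives of the cosets of $Z$ in $N$ form a basis of $End(W)$. Let $L$ be the normalizer of $N$ in $GL(W)$. The kernel of $L$ on $M$ is $N$, because modulo $Z$ it embeds in $Hom(M,Z)$. In particular, the kernel of $H$ on $M$ is solvable.

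Call an element of $M$ \emph{split} if it has a representative $g$ with $g^r=1$. Exactly the split elements fix points, and the stabilizer $M_w$ of a point $w$ is a totally isotropic subspace. If $r$ is odd or $q\equiv1\pmod4$, then $gZ\mapsto g^rZ^r$ is a homomorphism from $M$ to the cyclic group $Z/Z^r$. Its kernel is nontrivial and $H$-invariant, so all elements are split. If $r=2$ and $q\equiv3\pmod4$, then the same map is a nondegenerate quadratic form on $M$, and the split elements are its singular vectors.

Suppose first that $r=2$ and $a\leq2$. If $a=1$, then $H$ is solvable. If $a=2$, then there is a nontrivial split element, so $M_w$ has dimension $1$ or $2$ for some $w$. The stabilizer of such a subspace in $GL_4(2)$ has order prime to $5$. Hence $H_w\in\C$, and Lemma~\ref{small}(ii) applies.

Suppose next that all elements are split, and $(r,a)\neq(2,2)$. A symplectic basis of $M$ gives a basis $e_s$ of $W$, indexed by $s\in F_r^a$. The first half of the symplectic basis acts on it by translations of the index, and the second half by multiplications by characters. Let $S$ consist of $0$ and the first $a-1$ unit vectors, and let $w=\langle\sum_{s\in S}e_s\rangle$. No nonzero translation preserves $S$. So $M_w$ consists of the characters trivial on $S$, and has dimension $1$. Varying the symplectic basis we obtain every point of $PG(M)$ in this way. Thus $PG(W)$ covers $PG(M)$, which is smaller, since $2a\leq d$ and $r<q$. Again Lemma~\ref{red} applies.

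What remains follows from Lemma~\ref{small}(ii) and the next lemma, because $H_w/(H_w\cap L)$ is cyclic. The lemma does not assume that $M$ is a minimal normal subgroup.

\begin{Lemma}
Let $q\equiv3\pmod4$, and let $Z\leq N\leq GL(W)$ be absolutely irreducible, with $M=N/Z$ elementary abelian of order $4^a$, $a\geq3$. Let $L$ be the normalizer of $N$ in $GL(W)$. Then there is a point $w$ such that $L_w/Z$ has order prime to $5$.
\end{Lemma}

\begin{proof}
For $a=3$ and for $a\geq7$ we find such a point with, in addition, $M_w=0$. A nonzero singular vector of $M$ has two eigenspaces of dimension $d/2$, so it fixes the proportion $2/(q^{d/2}+1)$ of all points.

Let $xZ\in L/Z$ have order $5$. Since $5\nmid q$, the map $x$ is diagonalizable over the algebraic closure. Its eigenvalues are among the five fifth roots of the scalar $x^5$; let $m_1,\ldots,m_5\geq0$ be their multiplicities. The element $x$ acts nontrivially on $M$, so it fixes at most $|M|/16$ vectors. Conjugation by $x$ is monomial in the basis of $End(W)$ indexed by $M$. So the dimension of the centralizer of $x$ is at most the number of $\langle x\rangle$-orbits on $M$, which gives
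$$\sum_im_i^2\leq\frac15\Bigl(1+\frac4{16}\Bigr)|M|=\frac{d^2}4.$$
The left side is at least $m_i^2+(d-m_i)^2/4$ for each $i$. Hence $m_i\leq2d/5$.

Let $a\geq7$. We have $|L/Z|\leq4^a|Sp_{2a}(2)|<2^{2a^2+3a}$. So the proportion of points fixed by a nontrivial element of $M$ or by a subgroup of order $5$ is at most
$$2\cdot4^a\cdot3^{-d/2}+\tfrac54\cdot2^{2a^2+3a}\cdot3^{-3d/5}.$$
With $d=2^a$, this is less than $1/4$ for $a=7$, and it decreases with $a$.

Let $a=3$. There are at most $35$ nonzero singular vectors. Together they fix at most the proportion $70/(q^4+1)<1$ of all points. For $x$ as above, $C_M(x)$ is nondegenerate of dimension $2$, and by coprimality $x$ centralizes its preimage in $N$. This preimage contains two anticommuting maps, so each $m_i$ is even. As $m_i\leq16/5$, there are exactly four eigenvalues, each of multiplicity $2$. The missing fifth root $\mu$ of $x^5$ is Galois invariant, so it lies in $F$. The eigenvalues are the products of $\mu$ and the primitive fifth roots of unity.

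Thus $x$ fixes no point, and we are done, unless $5\mid q-1$. In that case $q\geq11$, and $x$ fixes $4(q+1)$ points. The group $L/N$ embeds in $O_6^{\pm}(2)$, of order $40320$ or $51840$. So the subgroups of order $5$ in $L/Z$ are Sylow subgroups. Each has a centralizer of order at least $20$, so there are at most $64\cdot51840/20=165888$ of them. The proportion of excluded points is at most
$$\frac{70}{q^4+1}+\frac{4\cdot165888}{(q^2+1)(q^4+1)}<\frac12.$$

Finally, let $4\leq a\leq6$. Choose a totally singular subspace $A$ of $M$ of dimension $a-3$, and a common eigenspace $W'$ of its preimage. Then $\dim W'=8$, and the preimage of $A^\perp$ induces on $W'$ a group satisfying our assumptions, with quotient $A^\perp/A$. Take $w\in PG(W')$ as in the case $a=3$. The subspace $M_w$ is totally isotropic and contains $A$, so it lies in $A^\perp$, and therefore equals $A$. Hence $L_w$ preserves $A$ and $W'$.

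An element of order $5$ in $L_w/Z$ would act trivially on $A^\perp/A$, by the choice of $w$. It would also act trivially on $A$ and on $M/A^\perp$, since $5\nmid|GL_3(2)|$. So it would act trivially on $M$, which is impossible.
\end{proof}

This completes the proof of Theorem~\ref{good}.

\section{Graphs with few colors}\label{slog}

We turn to arbitrary overgroups of $G$. The \emph{length} of a chain of groups is the number of strict inclusions in it. Let $\lambda(n)$ be the greatest length of a chain of primitive groups on a set of at most $n$ points. Part (ii) of the main theorem follows from the next theorem and Lemma~\ref{chain}.

\begin{Theorem}\label{bound}
Let $G$ have degree $n\geq3$, and put $\Lambda=\lambda(n)+\lfloor\log n\rfloor$. If $G\in GR$, then $G\in GR(24\Lambda+24)$. If $G\in DGR$, then $G\in DGR(24\Lambda+24)$.
\end{Theorem}

\begin{proof}
We first build a $G$-invariant rooted tree of subsets of $V$, with root $V$. If $G$ is intransitive, the children of the root are the orbits. On any other node $B$ the stabilizer $G_B$ is transitive. If $|B|>1$, the children of $B$ are the blocks of a system of maximal proper blocks of $G_B$, so $G_B$ acts primitively on them. A singleton is its own only child. Let $V_j$ be the partition of $V$ into nodes of depth $j$, and let $V_h$ consist of singletons.

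We encode the tree by a coloring $c_0$ of edges, with two coordinates. As in the usual description of cographs, the first coordinate is the parity of the depth of the last node containing the edge. The children of a node $B\in V_j$ are then the components of the graph formed by those edges inside $B$ whose parity differs from that of $j$.

The second coordinate takes at most three values and distinguishes the orbits. If there are at least three orbits, we color the pairs of orbits as in Case~1 of Section~\ref{sperm}, and give each edge between two orbits the color of their pair. If there are two, we mark the edges inside one orbit that is not a singleton. On all other edges this coordinate is $0$. Thus $c_0$ has at most six colors, and $H=Aut(c_0)$ preserves each $V_j$ and has the same orbits on it as $G$.

Let $X_j$ be the set of images $\{B,B'\}$ of edges under the map $V\to V_j$; here $B=B'$ is allowed. Then $X_0$ is a single point, $X_h=P_2(V)$, and $X_{j+1}$ covers $X_j$. We claim that $X_{j+1}$ has a separating coloring for $(G,H[X_j])$ with at most $4\Lambda+3$ colors.

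Granting this, Lemma~\ref{lift} applied $h$ times gives a separating coloring of $P_2(V)$ for $(G,H)$ with $4\Lambda+4$ colors. Its common refinement with $c_0$ is the required graph. For digraphs we apply the lemma once more, to the set of ordered pairs of distinct vertices. Each $H[X_h]$-orbit on this set consists of at most two $G$-orbits, so two colors are separating in this step.

To prove the claim we use a greedy procedure, which for $G=1$ is that of Tymoczko \cite{Tym}. If $j=0$ and $G$ is intransitive, then $H$ acts trivially on $X_1$, and there is nothing to prove. Otherwise put $K_0=H[X_j]$. In round $i=1,2,\ldots$, we choose one $G$-orbit in every $K_{i-1}$-orbit on $X_{j+1}$ that is not a $G$-orbit, and give the chosen orbits color $i$. Let $K_i$ be the stabilizer of this color in $K_{i-1}$. The chosen orbits are $K_i$-orbits, so they are never chosen again. The procedure stops after some number $s$ of rounds. Giving color $0$ to the rest, we get a separating coloring with $s+1$ colors.

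Suppose that $s\geq1$, and take $e=\{b,b'\}\in X_{j+1}$ whose $K_{s-1}$-orbit is not a $G$-orbit. Then the orbit of $e$ shrinks in every round. Let $B$ and $B'$ be the parents of $b$ and $b'$, and let $P_i$ be the primitive group induced by $(K_i)_B$ on the children of $B$. If $B=B'$, then $P_i$ shrinks in every round, and $s\leq\lambda(n)$. So let $B\neq B'$. We use the following observation, which holds equally for $B'$ and $b'$.

\smallskip
$(*)$ \emph{Let $z$ be any node. In a run of consecutive rounds in which the orbit of $(B,z)$ does not change, the orbit of $(b,z)$ changes at most $\Lambda$ times.}
\smallskip

Indeed, let $L_i\leq P_i$ be the group induced by $(K_i)_{B,z}$. During the run we have $(K_{i-1})_B=(K_{i-1})_{B,z}(K_i)_B$, and so
$$|P_{i-1}:L_{i-1}|=|P_i:P_i\cap L_{i-1}|\leq|P_i:L_i|\leq n.$$
If the orbit of $(b,z)$ changes in round $i$, then $L_i\neq L_{i-1}$. In that case either $P_i\neq P_{i-1}$, or the index at least doubles. This proves $(*)$.

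The $K_0$-orbit of $\{B,B'\}$ is a $G$-orbit. So the orbit of the ordered pair $(B,B')$ changes at most once. By $(*)$, the orbit of $(B,b')$ changes at most $2\Lambda+1$ times.

On the other hand, this orbit changes in every round that it enters with at least three $G$-orbits. To see this, let $O$ be the $G$-orbit chosen in round $i$ inside the orbit of $e$. The pairs $(U,u')$, where $\{u,u'\}\in O$ and $U$ is the parent of $u$, form a $K_i$-invariant set. This set consists of at most two $G$-orbits, and it meets the $K_{i-1}$-orbit of $(B,b')$.

Hence, after at most $2\Lambda+1$ rounds, the orbit of $(B,b')$ consists of at most two $G$-orbits, and later it changes at most once. By $(*)$ with $z=b'$, the orbit of $(b,b')$ changes at most $2\Lambda+1$ more times. Since it changes in every round, $s\leq4\Lambda+2$, as claimed.
\end{proof}

\begin{Corollary}
Every nilpotent group $G\in GR$ belongs to $GR(84)$.
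\end{Corollary}

\begin{proof}
In the proof above, each nontrivial primitive group on the children of a node is now cyclic of prime order $p$. Choose invariant $p$-cycles on the children (a single edge if $p=2$), compatibly with $G$. Add to $c_0$ a bit recording whether the two children that separate the ends of an edge are adjacent. Then $H_B$ induces on the children a group of order dividing $2p$.

So $(K_i)_{\{B,B'\}}$ induces on the children of $B$ and $B'$ a group of order dividing $8pp'$, for some primes $p,p'$. This group shrinks in every round, whence $s\leq5$. We need at most $12\cdot7$ colors.
\end{proof}

It remains to estimate $\lambda(n)$. We use the fact that the length of a chain is at most the length of its trace on a normal subgroup plus the length of its image in the quotient. We also use the bound $3t/2$ for the length of a chain in $S_t$ \cite{CST}. The induction below follows the pattern used for composition length in \cite{GPRV}.

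\begin{Lemma}\label{cr}
There is a constant $c$ such that the greatest length $\ell(d,q)$ of a chain of completely reducible subgroups of $GL_d(q)$ is at most $c(2d-1)\log q$.
\end{Lemma}

\begin{proof}
For $d\leq6$ this follows from the order of $GL_d(q)$. For $d\geq7$ we use induction on $d$, and then on $q$.

Call a member of the chain \emph{classical} if it has an irreducible normal subgroup $SL$, $Sp$, $SU$ or $\Omega^\varepsilon$ with natural module $F_q^d$. Each of these at most six groups has index at most $q^3$ in its normalizer. Comparing orders, we see that the chain has at most $6(1+3\log q)\leq24\log q$ classical members.

Let $H$ be the largest member that is not classical. By Aschbacher's theorem \cite{Asch} and Liebeck's bound \cite{Lie}, one of the following holds. In each case we bound the length of the chain from $H$ down, using that normal subgroups of completely reducible groups are completely reducible.
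\begin{enumerate}
\item[(1)] $H$ fixes the summands of a direct decomposition, $d=d_1+d_2$. The bound is $\ell(d_1,q)+\ell(d_2,q)$.
\item[(2)] $H$ permutes $t\geq2$ summands of dimension $d/t$. The bound is $t\,\ell(d/t,q)+3t/2$.
\item[(3)] $H$ is semilinear over an extension of prime degree $e$. The bound is $\ell(d/e,q^e)+1$.
\item[(4)] $H$ preserves a tensor decomposition, $d=d_1d_2$ with $2\leq d_2\leq d_1$. Intersecting with $GL_{d_1}(q)\otimes1$ gives the bound $\ell(d_1,q)+d\log q$.
\item[(5)] Modulo scalars, $H$ is defined over a proper subfield $F_{q_0}$. The bound is $\ell(d,q_0)+\log q$.
\item[(6)] $H$ normalizes a group of symplectic type, or is tensor induced, or is almost simple modulo scalars. Then either $|H|\leq q^{O(d)}$, or modulo scalars $H$ embeds in $S_{d+2}$. The bound is $O(d\log q)$.
\end{enumerate}
If $c$ is large enough, then by induction each of these bounds is at most $c(2d-1)\log q-24\log q$.
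\end{proof}

\begin{Lemma}\label{chain}
We have $\lambda(n)\leq(\log n)^{1+o(1)}$.
\end{Lemma}

\begin{proof}
By Cameron \cite[Theorem~6.1]{Cam}, a primitive group $P$ of degree $m$ is affine, or has order at most $m^{O(\log\log m)}$, or is \emph{standard}. The last means that $T^t\leq P\leq Aut(T)\wr S_t$, in product action of degree $m=b^t$. Here $T$ is an alternating group acting on subsets, or a classical simple group acting on an orbit of subspaces or of pairs of subspaces of complementary dimensions.

Consider the largest member of a chain that is not standard. If it has small order, the rest of the chain has length $O(\log m\log\log m)$. If it is affine, then the linear parts of all further members are irreducible, and the rest has length $O(\log m)$ by Lemma~\ref{cr}.

We count the standard members. For given $T$ and $t$, their orders differ by a factor of at most $|Out(T)|^t\,t!$, and $|Out(T)|=O(\log^2m)$. So there are $O(t\log\log m)$ of them.

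Now fix $t$, and hence $b$. An alternating group acting on $k$-subsets, with $k$ at most half its degree, is determined by $k$, and $k\leq\log b$. For a classical group of dimension $d$ and subspaces of dimension or codimension $k\leq d/2$, the order formulas give $kd=O(\log b)$. This leaves $O(\log b\log\log m)$ pairs $(k,d)$. For each pair there are boundedly many choices of the type of the group, the type of the subspaces, and the parity of $q$. For each choice the degree is a polynomial in $q$ whose roots are zero or roots of unity. It is increasing for $q\geq2$, so $b$ determines $q$.

Since $\log b=(\log m)/t$, each $t$ contributes $O(\log m\,(\log\log m)^2)$ members. Finally, $t$ divides the greatest integer $e$ such that $m$ is an $e$-th power. As $e\leq\log m$, the divisor bound leaves $(\log m)^{o(1)}$ values of $t$.
\end{proof}

\section{Groups of odd order}\label{sodd}

For groups of odd order, neither normality nor the nature of the action matters.

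\begin{Lemma}\label{odd}
Let a group $H$ of odd order act on $X$, and let $G\leq H$. Then there is a separating coloring $X\to F_4$.
\end{Lemma}

\begin{proof}
We use induction on $|X|$. We may assume that $H$ is transitive and $|X|>1$. Let $Y$ be a system of minimal blocks of size greater than $1$; possibly $Y=\{X\}$. Since $H$ is solvable, each block carries the structure of an affine space over $F_p$, $p$ odd, and $H$ preserves these structures. Let $\Pi$ be the set of all parallel classes of hyperplanes in all blocks. Both $Y$ and $\Pi$ are smaller than $X$.

For a class $z\in\Pi$ in a block $B$, let $U_z$ be the space of functions $X\to F_4$ that vanish outside $B$, are constant on each hyperplane of $z$, and have sum zero. Let $U_0$ be the space of functions constant on blocks. Since $p$ is odd, decomposition into characters of the translation groups gives
$$F_4^X=U_0\oplus\bigoplus_{z\in\Pi}U_z,$$
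and $H$ permutes the summands. Let $\Gamma$ be the set of those $z$ for which $U_z$ contains a nonzero $G_z$-invariant function.

Let $z\in\Gamma$. Then $G_z$ acts on the $p$ hyperplanes as an intransitive subgroup of $AGL_1(p)$. So we may identify the hyperplanes with $F_p$ in such a way that $G_z$ acts as a multiplicative subgroup $R$ of odd order. Put $S=R$ if $R\neq1$, and $S=\{0,1\}$ if $R=1$. A subgroup of $AGL_1(p)$ of odd order that contains $R$ and preserves $S$ equals $R$. Indeed, it contains no nontrivial translation, so it fixes a point. If $R\neq1$, this point is $0$, and the claim follows. If $R=1$, the subgroup fixes both $0$ and $1$.

We define four $G_z$-invariant functions in $U_z$. Three of them are the nonzero multiples of the characteristic function of $S$ or of its complement, whichever has even size. The fourth takes the three nonzero values of $F_4$ on the sets $\{0\}$, $R$ and $F_p\setminus(R\cup\{0\})$, all of which have odd size. The stabilizer in $H_z$ of each of these functions induces exactly $R$ on the hyperplanes. The four functions have different sets of values on $B$, and we label them with elements of $F_4$ according to these sets.

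By induction, there are a separating coloring $c_0\in U_0$ of $Y$ for $(G,H)$, and a separating coloring $c_1$ of $\Gamma$ for $G$ and the setwise stabilizer of $\Gamma$ in $H$. For one $z$ in each $G$-orbit on $\Gamma$, let $f_z$ be the function with label $c_1(z)$, and extend this choice by $G$. Put $c=c_0+\sum_{z\in\Gamma}f_z$, and let $K$ be the stabilizer of $c$ in $H$.

The group $K$ preserves $c_0$, the set $\Gamma$, and the labels $c_1$. So it has the same orbits as $G$ on $Y$ and on $\Gamma$. In particular, $K=K_zG$ for $z\in\Gamma$. Moreover, $K_z$ fixes $f_z$, so it induces the same group as $G_z$ on the hyperplanes of $z$. It follows that $K$ fixes every $G$-invariant function on $X$. Hence $c$ is separating.
\end{proof}

To finish the proof of the main theorem, let $G\in DGR$ have odd order. No element of $G$ reverses an edge, so $G$ preserves a tournament on $V$. The automorphism group $H$ of this tournament has odd order, since an involution would reverse an arc. Apply Lemma~\ref{odd} to the set of arcs, and identify the four colors with four pairs $(i,j)$, where $0\leq i<j\leq3$. If an arc $(u,v)$ has color $(i,j)$, give $(u,v)$ color $i$ and $(v,u)$ color $j$.

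An automorphism of this $4$-colored digraph preserves the tournament and the separating coloring. So it fixes every $G$-orbit on ordered pairs, and belongs to $G$. Thus $G\in DGR(4)$. \qed

\end{document}
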